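\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

\title{The sharp Sobolev inequality for rough metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a metric of class $W^{1,p}$, $p>n$, on a compact manifold of dimension $n\geq5$, with scalar curvature bounded from below. We prove that the Sobolev inequality of Hebey and Vaugon holds for $g$ if and only if the scalar curvature is bounded from above and the first derivatives of $g$ in harmonic coordinates have bounded mean oscillation. For Lipschitz metrics in dimension $n\geq4$, the inequality is equivalent to an upper bound on the scalar curvature alone.
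\end{abstract}

\noindent{\bf Keywords:} Sharp Sobolev inequality, distributional scalar curvature, BMO.

\noindent{\bf Mathematics Classification:} 46E35, 53C21, 58J05.

\section{Introduction}

\subsection{Best constants and rough metrics}

Throughout, $M$ is a smooth compact manifold without boundary, of dimension $n\geq3$. We write $N=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$, and $K$ is the best constant in the Euclidean inequality $\|u\|_N\leq K\|\nabla u\|_2$. Given a metric $g$ on $M$, the sharp Sobolev inequality is the statement that, for some $B$ and all $u\in H^1(M)$,
\[
\Big(\int_M|u|^Ndv_g\Big)^{\frac2N}\leq K^2\int_M|\nabla u|_g^2\,dv_g+B\int_Mu^2dv_g. \tag{S}
\]
For any continuous metric, (S) is true with $K^2$ replaced by a larger number, and false with a smaller one. Aubin \cite{au} conjectured that $K^2$ itself is admissible when $g$ is smooth. Hebey and Vaugon proved this in \cite{hv2}. Other exponents were treated by Druet \cite{dr} and by Aubin and Li \cite{al}.

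The proofs use much more than the continuity of $g$, and it is not clear how much is needed. The earlier work gives the following information.

\noindent - The version of (S) for complete manifolds in \cite{hv1} assumes bounds on the curvature tensor, its covariant derivative and the injectivity radius.

\noindent - For smooth metrics and $n\geq4$, one must have $B\geq c_nK^2\max S_g$, where $S_g$ is the scalar curvature (see \cite{he}). Li and Ricciardi \cite{lr} proved a refinement of (S) containing the term $c_nK^2S_gu^2$, for smooth metrics and $n\geq6$.

\noindent - Morpurgo, Nardulli and Qin \cite{mnq} and Morpurgo and Qin \cite{mq} recently worked with smooth metrics under bounds on the Ricci curvature and the injectivity radius only. They reach the constant $K$ in weaker inequalities, where the norms are raised to a power at most $1$ instead of $2$.

\noindent - Nobili and Violo \cite{nv} computed the infimum of the admissible first constants on compact metric measure spaces with a lower Ricci bound.

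To our knowledge, it was not known whether (S) holds for every $C^1$ metric of bounded scalar curvature.

We work with metrics of class $W^{1,p}$, where $n<p<\infty$ is fixed. Their coefficients are H\"older continuous with exponent $\alpha=1-\frac np$. A \emph{chart} is a local $C^1$ diffeomorphism with components in $W^{2,p}_{loc}$. It is \emph{harmonic} if its components are harmonic for $g$. The scalar curvature is the distribution (see \cite{ll}) given in a chart by
\begin{equation}\label{scal}
\langle S_g,\psi\rangle=\int(-V^k\partial_k\psi+F\psi)\,dx,
\end{equation}
where
\[
V^k=\sqrt{\det g}\,(g^{ij}\Gamma_{ij}^k-g^{ik}\Gamma_{ij}^j),\qquad
F=\sqrt{\det g}\,g^{ij}(\Gamma_{il}^k\Gamma_{jk}^l-\Gamma_{ij}^k\Gamma_{kl}^l).
\]
For smooth $g$ this equals $\int S_g\psi\,dv_g$. Since $V\in L^p$ and $F\in L^{p/2}$, we may take $\psi\in W^{1,p}$, or $\psi=u^2$ with $u\in H^1$. We say that $S_g$ is bounded from above if $\langle S_g,\psi\rangle\leq C\int\psi\,dv_g$ for some $C$ and all $\psi\geq0$. Lower bounds are defined in the same way. We set
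\[
Y_g(u)=\int|\nabla u|_g^2\,dv_g+c_n\langle S_g,u^2\rangle-K^{-2}\Big(\int|u|^Ndv_g\Big)^{\frac2N}.
\]
Approximation by smooth objects shows that (\ref{scal}) is independent of the chart, and that for positive $\phi\in W^{1,p}$,
\begin{equation}\label{conf}
Y_{\phi^{N-2}g}(u)=Y_g(\phi u).
\end{equation}
Along with (S) we consider the statement that, for some $C$ and all $u\in H^1(M)$,
\[
Y_g(u)\geq-C\int_Mu^2dv_g. \tag{Y}
\]
In the language of Hebey and Vaugon \cite{hv3}, (Y) says that $c_nS_g+C$ is weakly critical. As in \cite{hv3,huv}, we use (\ref{conf}) to carry this property from one conformal metric to another. Thus (Y) depends only on the conformal class. Moreover,
\begin{equation}\label{imp}
\begin{aligned}
&\text{(Y) and an upper bound on }S_g\text{ imply (S)},\\
&\text{(S) and a lower bound on }S_g\text{ imply (Y)}.
\end{aligned}
\end{equation}

\begin{Defi}
The metric $g$ is conformally BMO if near each point there are a chart and a positive function $\phi\in W^{1,p}$ such that the first derivatives of the coefficients of $\phi^{N-2}g$ have bounded mean oscillation.
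\end{Defi}

Every Lipschitz metric is conformally BMO.

\subsection{The problem}

For which rough metrics does (S) hold? The lower bound for $B$ recalled above suggests that the only obstruction is scalar curvature which is unbounded from above. This turns out to be correct for Lipschitz metrics and wrong in $W^{1,p}$, where a second obstruction appears. We determine it exactly.

\medskip
\noindent{\bf Main theorem} {\it Let $n\geq5$ and let $g$ be a $W^{1,p}$ metric on $M$ whose scalar curvature is bounded from below. Then {\rm(S)} holds if and only if $S_g$ is bounded from above and, in harmonic charts, the first derivatives of the coefficients of $g$ are locally in BMO.}
\medskip

The proof also gives the following statements, in which no lower bound on $S_g$ is assumed.

\begin{theorem}\label{th}
Let $g$ be a $W^{1,p}$ metric on $M$.

\noindent{\rm(a)} If $g$ is conformally BMO, then {\rm(Y)} holds. The converse is true when $n\geq5$.

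\noindent{\rm(b)} Suppose that $g$ is conformally BMO, for instance Lipschitz. If $S_g$ is bounded from above, then {\rm(S)} holds. The converse is true when $n\geq4$.

\noindent{\rm(c)} If $n\geq4$, then $M$ carries a $W^{1,p}$ metric which is smooth away from one point, has smooth scalar curvature, and does not satisfy {\rm(S)}.
\end{theorem}

Since $p$ is arbitrary, (c) shows that in (b) Lipschitz continuity cannot be replaced by H\"older continuity with any exponent less than $1$. We do not claim that the BMO condition is necessary in dimensions $3$ and $4$. Nor do we classify the metrics which are not conformally BMO and whose scalar curvature is unbounded from below.

The space BMO enters for the following reason. Seen from a bubble of size $\mu$, the metric is a perturbation of the round sphere. The affine part of $g$ can be removed by a change of coordinates. What remains lowers the Yamabe quotient by about $\mu^2$ times the squared mean oscillation of $\partial g$ at scale $\mu$. When $n\geq5$, the last term of (S) can pay for a loss of order $\mu^2$ and no more.

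Our tools are the stability theorem of Bianchi and Egnell \cite{be} and the second variation of the total scalar curvature at the round metric. Expansions of this kind around a bubble were used for smooth metrics by Ambrosetti and Malchiodi \cite{am} and by Brendle \cite{br}. The BMO estimate is obtained by a scaling argument in the manner of Simon \cite{si}, with the Sobolev inequality in the place of an equation.

\section{Proof of main theorem}

We denote by $\delta$ the Euclidean metric and by $B_r$ the ball of radius $r$ about the origin. We write $\Delta=\sum\partial_i^2$ and $(L_X\delta)_{ij}=\partial_iX_j+\partial_jX_i$. Let
\[
\rho_{\xi,\mu}=(\mu^2+|x-\xi|^2)^{\frac12},\qquad U_{\xi,\mu}=\kappa\,\mu^{\frac{n-2}2}\rho_{\xi,\mu}^{2-n},
\]
with $\kappa>0$ chosen so that $\|U_{\xi,\mu}\|_N=1$. Then $-\Delta U_{\xi,\mu}=K^{-2}U_{\xi,\mu}^{N-1}$. For a symmetric $2$-tensor $h$ on $\R^n$ we put
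\[
e_{\xi,\mu}(h)=|\partial h|^2+\rho_{\xi,\mu}^{-2}|h|^2,\qquad \|h\|_{\xi,\mu}^2=\int_{\R^n}e_{\xi,\mu}(h)\,U_{\xi,\mu}^2\,dx.
\]
The indices are dropped when $(\xi,\mu)=(0,1)$, and $\mathcal H$ is the Hilbert space of tensors with $\|h\|<\infty$. Finally,
\[
m(\mu)=\int_{B_1}U_{0,\mu}^2\,dx .
\]
For small $\mu$, this is comparable to $\mu$ if $n=3$, to $\mu^2|\log\mu|$ if $n=4$, and to $\mu^2$ if $n\geq5$. In all cases $\mu^{n-2}\leq Cm(\mu)$.

\subsection{Preliminary results}

Let $\mathcal M=\{\lambda U_{\xi,\mu}\}$, a subset of the space $\dot H^1(\R^n)$ with norm $\|\nabla u\|_2$. The theorem of Bianchi and Egnell \cite{be} states that
\begin{equation}\label{BE}
Y_\delta(u)\geq c\operatorname{dist}(u,\mathcal M)^2,\qquad c=c(n)>0 .
\end{equation}
The distance is attained whenever it is smaller than $\|\nabla u\|_2$.

\begin{lemma}\label{l1}
There are $\eps_0,c,C>0$ and a bounded quadratic form $q$ on $\mathcal H$ such that, if $\|h\|_\infty+\|\partial h\|_n\leq\eps\leq\eps_0$, then:

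\noindent{\rm(i)} $|Y_{\delta+h}(u)-Y_\delta(u)|\leq C\eps\|\nabla u\|_2^2$ for all $u\in\dot H^1$;

\noindent{\rm(ii)} $|Y_{\delta+h}(U)-q(h)|\leq C\int|h|\,e(h)\,U^2$, and in particular $|Y_{\delta+h}(U)|\leq C\|h\|^2$;

\noindent{\rm(iii)} if $\|\nabla w\|_2=\operatorname{dist}(U+w,\mathcal M)\leq\eps_0$, then
\[
Y_{\delta+h}(U+w)\geq c\|\nabla w\|_2^2-C\|h\|^2 .
\]
\end{lemma}

By translation and dilation, the same statements hold around any $U_{\xi,\mu}$.

\medskip\noindent{\it Proof.} Part (i) follows from the H\"older and Sobolev inequalities, because $|V|\leq C|\partial h|$ and $|F|\leq C|\partial h|^2$.

For (ii), we expand in $h$. The linear part of $V$ is $\dive h-\nabla\tr h$. After an integration by parts, the linear part of $Y_{\delta+h}(U)$ is therefore the integral of $h_{ij}$ against
\[
-\partial_iU\partial_jU+c_n\partial_{ij}(U^2)+\Big(\frac12|\nabla U|^2-\frac{U^N}{NK^2}-c_n\Delta(U^2)\Big)\delta_{ij}.
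\]
This tensor vanishes. Its trace is zero by the equation for $U$, and its trace-free part is zero because the Hessian of $U^{-2/(n-2)}$ is a multiple of $\delta$. Let $q$ be the quadratic part. The bounds on $q$ and on the remainder follow from $|\nabla U|\leq CU/\rho$ and $U^{N-2}\leq C\rho^{-2}$. For the term coming from the $L^N$ norm, one also uses H\"older's inequality for the probability measure $U^Ndx$.

For (iii), put $R=Y_{\delta+h}-Y_\delta$. This functional is of class $C^2$ on a fixed ball around $U$ in $\dot H^1$, and $\|R''\|\leq C\eps$ there. By (ii), $|R(U)|\leq C\|h\|^2$. Moreover, $|R'(U)w|$ is bounded by a constant times
\begin{align*}
&\int|h|\big(|\nabla U||\nabla w|+U^{N-1}|w|\big)+\|w\|_N\int|h|U^N\\
&\quad+\int|\partial h|\big(U|\nabla w|+|\nabla U||w|\big)+\int|\partial h|^2U|w| .
\end{align*}
By the inequalities of Hardy and Sobolev, this is at most $C\|h\|\,\|\nabla w\|_2$. In the last integral we use $\|w\,\partial h\|_2\leq\|\partial h\|_n\|w\|_N$. Taylor's formula for $R$, together with (\ref{BE}), gives (iii) when $\eps_0$ is small. \hfill$\square$

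\begin{lemma}\label{l2}
{\rm(i)} For $H\in\mathcal H$, we have $\inf_{f\in C_c^\infty}q(H+f\delta)\leq0$. If the infimum is zero, then $H=L_Z\delta+f\delta$ for some $Z\in H^2_{loc}$ and $f\in H^1_{loc}$.

\noindent{\rm(ii)} If $H_j$ is bounded in $\mathcal H$ and
\[
\int\big(\rho^{-2}|H_j|^2+|\dive H_j|^2+|\nabla\tr H_j|^2\big)U^2\to0,
\]
then $q(H_j)=-\frac{c_n}4\int|\partial H_j|^2U^2+o(1)$.
\end{lemma}

\noindent{\it Proof.} The metric $g_0=U^{N-2}\delta$ is the round metric of volume $1$ on $S^n$ minus a point. By Hardy's inequality at that point, $H\mapsto\tilde H=U^{N-2}H$ identifies $\mathcal H$ with the symmetric tensors of class $H^1$ on $S^n$. Smooth tensors with compact support in $\R^n$ are dense. Let $\mathcal E(g)=\operatorname{Vol}(g)^{-2/N}\int S_g\,dv_g$. By (\ref{conf}),
\[
Y_{\delta+tH}(U)=c_n\operatorname{Vol}(g_0+t\tilde H)^{\frac2N}\big(\mathcal E(g_0+t\tilde H)-\mathcal E(g_0)\big)
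\]
for such tensors. Since $g_0$ is critical for $\mathcal E$, we get $q(H)=\frac{c_n}2\mathcal E''(\tilde H,\tilde H)$ on $\mathcal H$.

We now use the following classical facts (see \cite[Chapter 4]{bes}). One can write $\tilde H=\sigma+L_Zg_0+f_0g_0$, with $Z\in H^2$, $f_0\in H^1$, and $\sigma\in H^1$ trace-free and divergence-free. Lie derivatives of $g_0$ lie in the kernel of $\mathcal E''$. Finally, if $k_0>0$ is the sectional curvature of $g_0$,
\[
\mathcal E''(\sigma,\sigma)=-\frac12\int\big(|\nabla\sigma|^2+2k_0|\sigma|^2\big)dv_{g_0}.
\]
Letting $f$ tend to $-f_0$ in $H^1(S^n)$, we see that the infimum in (i) is at most $\frac{c_n}2\mathcal E''(\sigma,\sigma)$. If it is zero, then $\sigma=0$, and (i) follows.

For (ii), every term of $q(H)$ contains an undifferentiated factor $H$, except the one coming from $F$. That term is
\[
c_n\int\Big(-\frac14|\partial H|^2+\frac12\partial_lH_{ik}\partial_kH_{il}-\frac12\big(\dive H-\tfrac12\nabla\tr H\big)\cdot\nabla\tr H\Big)U^2 .
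\]
Two integrations by parts turn $\int\partial_lH_{ik}\partial_kH_{il}U^2$ into $\int|\dive H|^2U^2$, up to an error bounded by $C\int\rho^{-1}|H||\partial H|U^2$. This proves (ii). \hfill$\square$

\medskip
We next localize the metric. For a metric on $\R^n$, let
\[
\omega(\xi,r)^2=\inf_{b\ \mathrm{constant}}\ r^{-n}\int_{|x-\xi|<r}|\partial g-b|^2dx .
\]
By the John--Nirenberg inequality, $\partial g$ is in BMO exactly when $\omega$ is bounded. We call $g$ \emph{$\eps$-flat} if $g=\delta$ outside $B_1$ and $\|\partial g\|_p\leq\eps$. In this case $\|g-\delta\|_{C^{0,\alpha}}\leq C\eps$.

Given a metric in a chart, make a linear change of variables so that $g(0)=\delta$, and replace $g$ by
\begin{equation}\label{loc}
\delta+\chi_0(x)\big(g(sx)-\delta\big),
\end{equation}
where $\chi_0\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. On $B_{1/2}$ this is a constant multiple of the original metric in dilated coordinates. For small $s$ it is $\eps$-flat. If $\partial g$ is in BMO near $0$, then we also have $\omega\leq\eps$ for small $s$. Indeed, the dilation multiplies the BMO seminorm by $s$, and the cutoff contributes $O(s^\alpha)$.

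From now on $\eps$ is small, depending only on $n$ and $p$. We construct coordinates in which an $\eps$-flat metric is as close as possible to $\delta$ at all scales above $\mu$.

Fix an even function $\eta\in C_c^\infty(B_1)$ of integral $1$, and put $\eta_r=r^{-n}\eta(\cdot/r)$. For $|\xi|\leq\frac14$ and $0<\mu\leq\frac14$, let
\[
a=(g*\eta_\mu)(\xi),\qquad A=a^{\frac12},\qquad \gamma_{l,ij}(r)=(\partial_lg_{ij}*\eta_r)(\xi),
\]
\[
\Theta^k_{ij}(r)=\tfrac12a^{kl}(\gamma_{i,jl}+\gamma_{j,il}-\gamma_{l,ij})(r).
\]
With $z=x-\xi$ and $\rho=\rho_{\xi,\mu}$, we define
\begin{equation}\label{Phi}
\Phi_{\xi,\mu}(x)=A\Big(z+\tfrac12\Theta(\rho)(z,z)\Big).
\end{equation}
The derivatives of $\eta_r$, in $r$ or in space, have integral zero. Hence, for $k\geq1$,
\begin{equation}\label{gam}
|(r\partial_r)^k\gamma(r)|+r|\nabla_\xi\gamma(r)|\leq C_k\,\omega(\xi,r).
\end{equation}
By H\"older's inequality, $\theta(r)=|\gamma(r)|+\omega(\xi,r)$ satisfies
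\begin{equation}\label{the}
r\theta(r)\leq C\eps\min(r^\alpha,r^{1-\frac n2}).
\end{equation}

\begin{lemma}\label{l3}
Let $g$ be $\eps$-flat. Suppose that $\Lambda\geq\eps$ and that $\omega(\xi,r)\leq\Lambda$ for all $r\geq\mu$. Then $\Phi=\Phi_{\xi,\mu}$ is a diffeomorphism of $\R^n$ with $|d\Phi-I|\leq C\eps$. The tensor $h=\Phi_*g-\delta$ satisfies $\|h\|_\infty+\|\partial h\|_n\leq C\eps$ and
\begin{equation}\label{hest}
r^{-n}\int_{B_r}\big(|\partial h|^2+r^{-2}|h|^2\big)\leq C\Lambda^2\min(1,r^{-2})\qquad(r\geq\mu).
\end{equation}
Consequently $\|h\|_{0,\mu}^2\leq C\Lambda^2m(\mu)$. The constants depend only on $n$ and $p$.
\end{lemma}

\noindent{\it Proof.} By (\ref{gam}),
\[
d\Phi=A+O(\rho\,\theta(\rho)),\qquad\partial^2\Phi=A\Theta(\rho)+O(\omega(\xi,\rho)).
\]
With (\ref{the}), this gives $|d\Phi-I|+\rho|\partial^2\Phi|\leq C\eps$ and $\|\partial^2\Phi\|_n\leq C\eps$. The first assertions follow, and so does (\ref{hest}) for $r\geq1$.

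Integrating (\ref{gam}) from $r$ to $1$, we get
\begin{equation}\label{log}
\theta(r)\leq C\Lambda(1+|\log r|)\qquad(\mu\leq r\leq1).
\end{equation}
Together with (\ref{the}), this shows that $r\theta(r)^2\leq C\Lambda$ for all $r\geq\mu$. Since $a_{jm}\Theta^m_{li}+a_{im}\Theta^m_{lj}=\gamma_{l,ij}$, it follows that
\begin{equation}\label{pull}
\partial(\Phi^*\delta)=\gamma(\rho)+O(\Lambda).
\end{equation}
Put $k=g-\Phi^*\delta$. We split the ball $\{|z|<r\}$ into $\{|z|<\mu\}$ and dyadic annuli, and use (\ref{gam}) and (\ref{pull}) on each piece. This gives $r^{-n}\int_{|z|<r}|\partial k|^2\leq C\Lambda^2$ for $r\geq\mu$.

On $\{|z|<\mu\}$ we have $\Phi^*\delta=a+\gamma(\mu)z+O(\Lambda\mu)$. As $\eta$ is even, $|(k*\eta_\mu)(\xi)|\leq C\Lambda\mu$. Poincar\'e's inequality on dyadic balls now yields $r^{-n}\int_{|z|<r}|k|^2\leq C\Lambda^2r^2$. Since $h=\Phi_*k$ and $|\partial^2\Phi|\leq C/\rho$, we obtain (\ref{hest}). The bound on $\|h\|_{0,\mu}$ follows by summing over dyadic annuli. \hfill$\square$

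\medskip
Finally, fix $\chi\in C_c^\infty(B_{1/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/4}$. Let $|\xi|\leq\frac18$, and let $u$ be a function with $\|u\|_N\leq2$ which equals $U_{0,\mu}\circ\Phi_{\xi,\mu}$ or $U_{\xi,\mu}$ outside $B_{1/4}$. The squares of the norms of $\nabla u$ in $L^2$ and of $u$ in $L^N$, taken outside $B_{1/4}$, are $O(\mu^{n-2})$. Hence, for $\eps$-flat $g$,
\begin{equation}\label{cut}
Y_g(\chi u)=Y_g(u)+O(\mu^{n-2}).
\end{equation}

\subsection{Proof of main theorem}

We prove Theorem \ref{th} at the same time.

\begin{step}\label{s1}
If $g$ is conformally BMO, then {\rm(Y)} holds.
\end{step}

Let $(\zeta_i)$ be finitely many smooth functions with $\sum\zeta_i^2=1$. Minkowski's inequality in $L^{N/2}$ gives $\|u\|_N^2\leq\sum\|\zeta_iu\|_N^2$, and so
\[
\sum_iY_g(\zeta_iu)\leq Y_g(u)+C\int u^2dv_g .
\]
Thus (Y) is a local property. By (\ref{conf}) and (\ref{loc}), it is enough to prove it when $g$ is $\eps$-flat, $\omega\leq\eps$, and $u$ is supported in $B_{1/4}$.

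We may assume that $Y_g(u)<0$ and $\|\nabla u\|_2=1$. By Lemma \ref{l1}(i) and (\ref{BE}), $u$ lies within $C\sqrt\eps$ of some $\lambda U_{\xi,\mu}$. Since $u$ vanishes outside $B_{1/4}$, we have $|\xi|\leq\frac14$ and $\mu\leq\frac14$. Apply Lemma \ref{l3} with $\Lambda=\eps$, and put $v=u\circ\Phi^{-1}$. Then $Y_g(u)=Y_{\delta+h}(v)$.

As $\Phi(\xi)=0$ and $|d\Phi-I|\leq C\eps$, the function $v$ lies within $C\sqrt\eps$ of $\lambda U_{0,\mu}$. A point $\lambda'U_{\xi',\mu'}$ of $\mathcal M$ nearest to $v$ therefore satisfies $|\xi'|\leq\mu$ and $\frac\mu2\leq\mu'\leq2\mu$. We divide $u$ by $\lambda'$ and write $v=U_{\xi',\mu'}+w$. The norms $\|\cdot\|_{\xi',\mu'}$ and $\|\cdot\|_{0,\mu}$ are comparable, so Lemmas \ref{l1}(iii) and \ref{l3} give
\[
Y_g(u)\geq c\|\nabla w\|_2^2-C\eps^2m(\mu).
\]
On the other hand,
\[
m(\mu)\leq C\int_{B_1}U_{\xi',\mu'}^2\leq C\int v^2+C\|\nabla w\|_2^2 .
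\]
For small $\eps$ we conclude that $Y_g(u)\geq-C\int u^2$. This proves Step \ref{s1}.

\begin{step}\label{s2}
If $n\geq4$, $g$ is conformally BMO and {\rm(S)} holds, then $S_g$ is bounded from above.
\end{step}

Near a given point, we choose the chart so that $\phi^{N-2}g$ agrees on $B_{1/2}$ with an $\eps$-flat metric $\hat g$ for which $\omega\leq\eps$. Let $\Phi_{\xi,\mu}$ be the maps (\ref{Phi}) for $\hat g$. For $|\xi|\leq\frac18$, set
\[
u=\phi\,\chi\cdot(U_{0,\mu}\circ\Phi_{\xi,\mu}).
\]
By (\ref{conf}), (\ref{cut}) and Lemmas \ref{l1}(ii) and \ref{l3}, we have $Y_g(u)\leq Cm(\mu)$. Inequality (S) says that $c_n\langle S_g,u^2\rangle\leq Y_g(u)+BK^{-2}\int u^2dv_g$. Hence $\langle S_g,u^2\rangle\leq Cm(\mu)$, uniformly in $\xi$ and $\mu$.

We average this over $\xi$. Put
\[
\Psi(\xi,z)=\frac{U_{0,\mu}(\Phi_{\xi,\mu}(\xi+z))^2}{m(\mu)},\qquad\Psi_0(z)=\frac{U_{0,\mu}(z)^2}{m(\mu)} .
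\]
For $0\leq f\in C_c^\infty(B_{1/8})$, let $f_\mu(x)=\int f(x-z)\Psi(x-z,z)\,dz$. Then
\begin{equation}\label{av}
\langle S_g,\phi^2\chi^2f_\mu\rangle\leq C\int f\,dx .
\end{equation}

We have $\Psi\leq C\Psi_0$. Since $n\geq4$, the restriction of $\Psi_0$ to $B_1$ is an approximate identity as $\mu\to0$. If $x=\xi+z$ and $\mu,|z|\leq s$, then (\ref{the}) gives
\[
|\Phi_{\xi,\mu}(x)-\hat g(x)^{\frac12}z|\leq Cs^\alpha|z| .
\]
Letting first $\mu$ and then $s$ tend to $0$, we find that $f_\mu\to f(\det\hat g)^{-1/2}$ pointwise on $B_{1/2}$.

Next we differentiate (\ref{Phi}) in $\xi$, keeping $z$ fixed. By (\ref{gam}) and (\ref{the}), the result is at most $C\rho\,(1+|(\partial\hat g*\eta_\mu)(\xi)|)$. Therefore
\[
|\nabla_\xi\Psi(\xi,z)|\leq C\big(1+|(\partial\hat g*\eta_\mu)(\xi)|\big)\Psi_0(z).
\]
By Young's inequality, $f_\mu$ is bounded in $W^{1,p}(B_{1/2})$, so it converges weakly there. Passing to the limit in (\ref{av}), we get
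\[
\langle S_g,\phi^2(\det\hat g)^{-\frac12}f\rangle\leq C\int f\,dx .
\]
By density this holds for all nonnegative $f\in W^{1,p}$ with compact support in $B_{1/8}$. The function $\phi^2(\det\hat g)^{-1/2}$ is positive and of class $W^{1,p}$, so $S_g$ is bounded from above near the given point. This proves Step \ref{s2}.

\begin{step}\label{s3}
Let $n\geq5$. Suppose that $S_g$ is a bounded function on an open set, and that {\rm(Y)} holds for functions supported in this set. Then $\partial g$ is locally in BMO in every harmonic chart of this set.
\end{step}

By (\ref{loc}), we may assume that $g$ is $\eps$-flat and that the hypotheses hold on $B_{1/2}$, with harmonic Euclidean coordinates. We must bound $\omega(\xi,r)$ for $|\xi|\leq\frac18$ and $r>0$.

Suppose instead that $\omega(\xi_j,r_j)\to\infty$. Let $\mu_j$ be a point where $\omega(\xi_j,\cdot)$ attains its maximum $\Lambda_j$ on $[r_j,\infty)$, and set $t_j=\mu_j\Lambda_j$. By (\ref{the}),
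\[
\mu_j\to0,\qquad t_j\leq C\mu_j^\alpha,\qquad \mu_j=o(t_j).
\]
Lemma \ref{l3} applies to $(\xi_j,\mu_j,\Lambda_j)$. Let $A_j$, $\Phi_j$, $h_j$ be the corresponding objects, and put $H_j(y)=t_j^{-1}h_j(\mu_jy)$. By (\ref{hest}) and since $n\geq5$, the sequence $H_j$ is bounded in $\mathcal H$, and
\begin{equation}\label{tail}
\int_{|y|>R}e(H_j)U^2\leq CR^{4-n}\qquad(R\geq1).
\end{equation}
We pass to subsequences freely below. In particular $H_j\rightharpoonup H$ in $\mathcal H$.

\medskip\noindent{\it The rescaled metrics.} Let $\iota_j(y)=\xi_j+\mu_jA_j^{-1}y$ and $g_j=\mu_j^{-2}\iota_j^*g$. The coordinates $y$ are harmonic for $g_j$. On every fixed ball, by (\ref{log}),
\begin{equation}\label{size}
\|g_j-\delta\|_\infty+\|\partial g_j\|_p\leq C\mu_j^\alpha,\qquad\|\partial g_j\|_2\leq Ct_j|\log\mu_j| .
\end{equation}
Let $P_j$ be the affine tensor field obtained in the same way from $a+\gamma(\mu_j)z$. Then $P_j(0)=\delta$, the constant $\partial P_j$ is a weighted average of $\partial g_j$, and $|\partial P_j|^2=o(t_j)$ by (\ref{size}).

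Put $T_j=(g_j-P_j)/t_j$. A weighted average of $T_j$ vanishes. By the choice of $\mu_j$ and (\ref{gam}),
\begin{equation}\label{T}
R^{-n}\int_{B_R}|\partial T_j|^2\leq C\log^2(2R)\quad(R\geq1),\qquad\inf_{b}\int_{B_2}|\partial T_j-b|^2\geq c>0 .
\end{equation}
So $T_j\rightharpoonup T$ in $H^1_{loc}$.

The harmonicity condition is $g_j^{kl}\Gamma_{kl}^i=0$. By (\ref{size}), it gives $\dive g_j-\frac12\nabla\tr g_j=o(t_j)$ in $L^2_{loc}$. On averaging, we see that $P_j$ satisfies the same relation. Hence
\begin{equation}\label{g1}
\dive T_j-\tfrac12\nabla\tr T_j\to0\quad\text{in }L^2_{loc}.
\end{equation}

Now consider (\ref{scal}) for $g_j$. By (\ref{size}), $V=-\frac12\nabla\tr g_j+o(t_j)$ in $L^2_{loc}$, and $F=o(t_j)$ in $L^{2p/(p+2)}_{loc}$. The latter space embeds in $H^{-1}_{loc}$ because $p>n$. The scalar curvature of $g_j$ is $O(\mu_j^2)=o(t_j)$. It follows that $\Delta\tr T_j\to0$ in $H^{-1}_{loc}$. By the interior $H^1$ estimate for $\Delta$, the traces $\tr T_j$ converge strongly in $H^1_{loc}$. By (\ref{g1}), $\dive T_j$ then converges strongly in $L^2_{loc}$, and
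\begin{equation}\label{g2}
\Delta\tr T=0,\qquad\dive T=\tfrac12\nabla\tr T .
\end{equation}

We relate $T_j$ to $H_j$. The map $\tilde\Phi_j=\mu_j^{-1}\Phi_j\circ\iota_j$ sends $g_j$ to $\delta+t_jH_j$. Writing $\Theta(\rho)=\Theta(\mu_j)+(\Theta(\rho)-\Theta(\mu_j))$ in (\ref{Phi}), we get
\[
\tilde\Phi_j(y)=y+Q_j(y)+t_jX_j(y).
\]
Here $Q_j$ is a quadratic map with $L_{Q_j}\delta=P_j-\delta$ and coefficients $O(|\partial P_j|)$. By (\ref{gam}), $X_j$ is bounded in $C^3_{loc}$, so we may assume $X_j\to X$ in $C^2_{loc}$. Thus $\tilde\Phi_j\to\mathrm{id}$ in $C^2_{loc}$, and
\[
\tilde\Phi_j^*H_j=T_j-L_X\delta+o(1),
\]
where the error tends to $0$ in $C^1_{loc}$. This has the following consequences:

\noindent - $H=T-L_X\delta$, and $t_jH_j\to0$ locally uniformly;

\noindent - $\dive H_j$ and $\nabla\tr H_j$ converge strongly in $L^2_{loc}$;

\noindent - $T_j$ converges strongly in $H^1_{loc}$ if $H_j$ does.

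\medskip\noindent{\it Use of {\rm(Y)}.} Fix $f\in C_c^\infty(\R^n)$ and consider
\[
u_j=\chi\cdot\Big[\big(1+t_jf(\cdot/\mu_j)\big)U_{0,\mu_j}\Big]\circ\Phi_j .
\]
We have $\int u_j^2\leq C\mu_j^2=o(t_j^2)$. By (\ref{cut}) and (\ref{conf}),
\[
Y_g(u_j)=Y_{\delta+t_jH_j'}(U)+o(t_j^2),\qquad\delta+t_jH_j'=(1+t_jf)^{N-2}(\delta+t_jH_j).
\]
Note that $H_j'=H_j+(N-2)f\delta+o(1)$ in $\mathcal H$. The remainder in Lemma \ref{l1}(ii) is $o(t_j^2)$, by (\ref{tail}) and the locally uniform convergence of $t_jH_j$ to $0$. Hence (Y) implies, after renaming $f$,
\[
\liminf_jq(H_j+f\delta)\geq0\qquad\text{for all }f\in C_c^\infty(\R^n).
\]
By weak convergence, $q(H_j+f\delta)=q(H+f\delta)+q(H_j-H)+o(1)$. By Rellich's theorem, (\ref{tail}) and the strong convergences above, Lemma \ref{l2}(ii) applies to $H_j-H$. Therefore, for all $f$,
\[
q(H+f\delta)\geq\frac{c_n}4\limsup_j\int|\partial(H_j-H)|^2U^2 .
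\]
Lemma \ref{l2}(i) now gives two conclusions. First, $H_j\to H$, and hence $T_j\to T$, strongly in $H^1_{loc}$. Second, $H$, and hence $T$, is of the form $L_Z\delta+f\delta$.

\medskip\noindent{\it The contradiction.} For $T=L_Z\delta+f\delta$ we have
\[
\dive\dive T-\Delta\tr T=-(n-1)\Delta f,\qquad\dive T-\tfrac12\nabla\tr T=\Delta Z-\tfrac{n-2}2\nabla f .
\]
By (\ref{g2}), both expressions vanish. So $\Delta f=0$ and $\Delta^2Z=0$, whence $\Delta^2T=0$. The first inequality in (\ref{T}) shows that $\partial T$ is a tempered distribution, hence a polynomial, and that it has logarithmic growth. It is therefore constant. This contradicts the second inequality in (\ref{T}), which passes to the strong limit. Step \ref{s3} is proved.

\begin{step}\label{s4}
If $n\geq5$ and {\rm(Y)} holds, then $g$ is conformally BMO.
\end{step}

By (\ref{loc}), we may work with an $\eps$-flat metric. Its conformal Laplacian $L$ is defined by
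\[
\langle L\phi,\psi\rangle=\int\langle\nabla\phi,\nabla\psi\rangle_g\,dv_g+c_n\langle S_g,\phi\psi\rangle .
\]
As a map from $W^{1,p}(B_1)$ to $W^{-1,p}(B_1)$, it differs from $-\Delta$ by $O(\eps)$, because $L^{p/2}\subset W^{-1,p}$. The Dirichlet Laplacian is an isomorphism from $W_0^{1,p}$ to $W^{-1,p}$. Hence there is $\phi$ with
\begin{equation}\label{flat}
L\phi=0\ \text{ in }B_1,\qquad\|\phi-1\|_{W^{1,p}(B_1)}\leq C\eps .
\end{equation}
The metric $\hat g=\phi^{N-2}g$ has zero scalar curvature in $B_1$. The same perturbation argument, from $W^{2,p}\cap W_0^{1,p}$ to $L^p$, gives $\hat g$-harmonic functions $y^i$ with $\|y^i-x^i\|_{W^{2,p}(B_1)}\leq C\eps$. They form a harmonic chart. By (\ref{conf}), $\hat g$ satisfies (Y) for functions supported in $B_{1/2}$, and Step \ref{s3} applies to it.

\begin{step}\label{s5}
Construction of the metric in Theorem \ref{th}{\rm(c)}.
\end{step}

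Let $n\geq4$ and let $W\neq0$ be an algebraic Weyl tensor. Set $H_{ab}=\chi(x)W_{akbl}x^kx^l$. The linearized Weyl tensor of $H$ at $0$ is a nonzero multiple of $W$, whereas it vanishes for every tensor $L_Z\delta+f\delta$. By Lemma \ref{l2}(i), there is $f\in C_c^\infty(\R^n)$ with $q(H+(N-2)f\delta)<0$.

Take a smooth metric on $M$ which is Euclidean on a coordinate ball $B_2$, and replace it there by
\[
g=\delta+\sum_{j\geq j_0}t_jH\Big(\frac{x-\xi_j}{\mu_j}\Big),\qquad\xi_j=(2^{-j},0,\dots,0),\quad\mu_j=4^{-j},\quad t_j=j\mu_j .
\]
The terms have disjoint supports, and $|\partial g|\leq Cj$ on the support of the $j$-th one. For large $j_0$, the metric is therefore $\eps$-flat. It is smooth away from $0$.

For $i\neq j$, the support of the $i$-th term is at distance at least $c2^{-i}$ from $\xi_j$. Its contribution to $\|g-\delta\|_{\xi_j,\mu_j}^2$ is thus at most $Ci^22^{-4i}\mu_j^{n-2}$. The sum of these contributions is $o(t_j^2)$. Let
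\[
u_j=\chi\,U_{\xi_j,\mu_j}\Big(1+t_jf\Big(\frac{x-\xi_j}{\mu_j}\Big)\Big).
\]
By (\ref{cut}), (\ref{conf}) and Lemma \ref{l1}(ii),
\[
Y_g(u_j)=t_j^2\,q(H+(N-2)f\delta)+o(t_j^2).
\]
Since $\int u_j^2\leq Cm(\mu_j)\leq Cj\mu_j^2=o(t_j^2)$, inequality (Y) fails for $g$.

Let $\phi$ be as in (\ref{flat}). It is smooth away from $0$. The metric $(1+\chi(\phi-1))^{N-2}g$ is of class $W^{1,p}$ on $M$, smooth away from $0$, and scalar flat near $0$. Its scalar curvature is therefore smooth. It does not satisfy (Y), by (\ref{conf}), and so it does not satisfy (S), by (\ref{imp}).

\begin{step}
Conclusion
\end{step}

Part (a) of Theorem \ref{th} is given by Steps \ref{s1} and \ref{s4}. Part (b) follows from Step \ref{s1}, (\ref{imp}) and Step \ref{s2}. Part (c) is Step \ref{s5}.

Now let $n\geq5$, and let $S_g$ be bounded from below. Harmonic charts exist near every point, as in Step \ref{s4}. If $\partial g$ is locally in BMO in these charts and $S_g$ is bounded from above, then (S) holds by Theorem \ref{th}(b).

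Conversely, assume (S). By (\ref{imp}), (Y) holds. By Step \ref{s4}, $g$ is conformally BMO, and by Step \ref{s2}, $S_g$ is bounded from above. Being bounded on both sides, $S_g$ is an $L^\infty$ function. Step \ref{s3} then applies to $g$ itself, and shows that $\partial g$ is locally in BMO in every harmonic chart. The main theorem is proved.

\begin{thebibliography}{99}

\bibitem{am} A. Ambrosetti and A. Malchiodi, A multiplicity result for the Yamabe problem on $S^n$, J. Funct. Anal. 168 (1999), 529--561.

\bibitem{au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Differential Geom. 11 (1976), 573--598.

\bibitem{al} T. Aubin and Y.Y. Li, On the best Sobolev inequality, J. Math. Pures Appl. 78 (1999), 353--387.

\bibitem{bes} A. Besse, Einstein manifolds, Springer, 1987.

\bibitem{be} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.

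\bibitem{br} S. Brendle, Convergence of the Yamabe flow in dimension 6 and higher, Invent. Math. 170 (2007), 541--576.

\bibitem{dr} O. Druet, The best constants problem in Sobolev inequalities, Math. Ann. 314 (1999), 327--346.

\bibitem{he} E. Hebey, Nonlinear analysis on manifolds: Sobolev spaces and inequalities, Courant Lecture Notes 5, 1999.

\bibitem{hv1} E. Hebey and M. Vaugon, The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds, Duke Math. J. 79 (1995), 235--279.

\bibitem{hv2} E. Hebey and M. Vaugon, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 57--93.

\bibitem{hv3} E. Hebey and M. Vaugon, From best constants to critical functions, Math. Z. 237 (2001), 737--767.

\bibitem{huv} E. Humbert and M. Vaugon, The problem of prescribed critical functions, Ann. Global Anal. Geom. 28 (2005), 19--34.

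\bibitem{ll} D. Lee and P. LeFloch, The positive mass theorem for manifolds with distributional curvature, Comm. Math. Phys. 339 (2015), 99--120.

\bibitem{lr} Y.Y. Li and T. Ricciardi, A sharp Sobolev inequality on Riemannian manifolds, Commun. Pure Appl. Anal. 2 (2003), 1--31.

\bibitem{mnq} C. Morpurgo, S. Nardulli and L. Qin, Sharp Sobolev inequalities on noncompact Riemannian manifolds with bounded Ricci curvature, arXiv:2602.06648.

\bibitem{mq} C. Morpurgo and L. Qin, Sharp Sobolev and Moser--Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below, arXiv:2602.09677.

\bibitem{nv} F. Nobili and I.Y. Violo, Rigidity and almost rigidity of Sobolev inequalities on compact spaces with lower Ricci curvature bounds, arXiv:2108.02135.

\bibitem{si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\end{thebibliography}

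\end{document}
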